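\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Hs}{\mathrm H}


\begin{document}

\title[A short proof of an identity in singular homology]
{A short proof of the Enriquez--Lecomte identity relating paths and
singular homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A path from $a$ to $b$ in a topological space $X$ determines a singular
$n$-simplex of $X^n$, which is a cycle modulo a union of partial diagonals.
Enriquez and Lecomte proved that the resulting map from $\Z\pi_1(X,a,b)$ to
relative homology vanishes on the submodule defined by the $(n+1)$-st power of
the augmentation ideal. We give a short self-contained proof, for arbitrary $X$
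and over $\Z$. The $2^{n+1}$ paths in the identity to be proved are
parametrized with constant loops in place of the omitted ones. After a
subdivision of the simplex, whose combinatorics plays no role, the terms cancel
in pairs.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section*{Introduction}

Let $a,b$ be points of a topological space $X$. Write $\pi_1(a,b)$ for the set
of homotopy classes of paths from $a$ to $b$. Paths are composed from right to
left, so that the group $\pi_1(a):=\pi_1(a,a)$ acts on this set on the right.
With $(\Z\pi_1(a))_+$ the augmentation ideal, put, for $n\geq1$,
\begin{align*}
\mathbf F_n(X,a,b)&:=\Z\pi_1(a,b)\big/\Z\pi_1(a,b)\,(\Z\pi_1(a))_+^{n+1},\\
Y^{(n)}_{ab}&:=\{(x_1,\ldots,x_n)\in X^n\mid x_i=x_{i+1}
\text{ for some }i\in[\![0,n]\!]\},
\end{align*}
where $x_0:=a$, $x_{n+1}:=b$ and $[\![0,n]\!]:=\{0,\ldots,n\}$.

These objects are related by a theorem of Beilinson (\cite{Go}, Theorem 4.1;
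\cite{DG}, Proposition 3.4). For a connected manifold with the homotopy type of
a finite CW-complex and $a\neq b$, it identifies
$\Hs^n(X^n,Y^{(n)}_{ab};\mathbb Q)$ with
$\mathrm{Hom}_\Z(\mathbf F_n(X,a,b),\mathbb Q)$; for $a=b$, one keeps only the
linear forms vanishing on the constant loop. Enriquez and Lecomte (\cite{EL},
Th\'eor\`eme 2.3) showed that, for every space $X$, sending a path $p$ to the
simplex $(t_1\leq\cdots\leq t_n)\mapsto(p(t_1),\ldots,p(t_n))$ defines a
homomorphism
\begin{equation}\label{eq:map}
\mathbf F_n(X,a,b)\to\Hs_n(X^n,Y^{(n)}_{ab}).
\end{equation}
The substance of their theorem is the vanishing of an alternating sum of
$2^{n+1}$ classes, one for each subset $I$ of a list of $n+1$ loops.

In \cite{EL}, the term indexed by $I$ is subdivided along a grid of mesh
$1/(|I|+1)$. As the grid varies with $I$, the terms are compared by means of
explicit formulas, which are signed sums over shuffles. Most of the proof
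(\S\S2.3--2.5 there) consists in checking that these formulas commute with the
boundary, and in evaluating them on composite paths. A second proof can be
drawn from the work of Looijenga (\cite{Lo}, Theorem 1.1). He constructs
\eqref{eq:map} for connected CW-complexes, and the general case follows by
naturality from that of a graph. His argument is an induction on $n$, using a
spectral sequence and the cellular chains of the universal cover. It also gives
the kernel and the surjectivity of \eqref{eq:map} for such complexes, which we
do not address. Finally, if $a=b$ and $Y^{(n)}_{ab}$ is replaced by a suitable
larger subspace, the vanishing follows quickly from a product formula used by
Looijenga and Stavrou \cite{LS}. That formula is not available modulo
$Y^{(n)}_{ab}$ (Remark \ref{rem:product}).

We give here a direct proof of the theorem of \cite{EL} (Theorem
\ref{thm:main}). The idea is to let a path wait at $a$ for the duration of each
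loop that it omits. All $2^{n+1}$ paths then follow the same timetable, and one
subdivision serves for all of them. On each simplex of this subdivision, the
$n$ coordinates avoid the time slot of one of the $n+1$ loops, and switching
that loop on or off pairs equal terms with opposite signs. One therefore never
needs to know which simplices occur, or with which coefficients. No shuffles,
formula for composite paths or induction on $n$ are needed, and the only result
that the proof quotes is the homotopy invariance of singular homology.

Subdividing along a grid, and counting $n$ coordinates against $n+1$ loops, are
both already present in \cite{EL}. Cancellation by switching off a piece that a
local term cannot see is a known device in the theory of invariants of finite
degree. The closest instance we know is due to Podkorytov, who applies it to
iterated Whitehead products (\cite{Po}, Claim 1.2), and who uses small chains
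to write the Hurewicz map as a sum of local terms (\cite{Po}, Lemma 3.4). Our
contribution is the observation that, with the above parametrization, this
device replaces all the combinatorics of \cite{EL}.

Section \ref{sect:reminders} collects the material on singular chains. Theorem
\ref{thm:main} is stated and proved in Section \ref{sect:main}. Section
\ref{sect:nat} deduces that the maps \eqref{eq:map} form a natural
transformation.

\section{Reminders}\label{sect:reminders}

We fix notation in Section \ref{sect:hom}, and prove a classical fact on
subdivisions in Section \ref{sect:sub}.

\subsection{Singular homology of pairs}\label{sect:hom}

Our model of the $q$-simplex is
\[
\Delta^q:=\{(t_1,\ldots,t_q)\mid 0\leq t_1\leq\cdots\leq t_q\leq1\}.
\]
For $i\in[\![0,q]\!]$, its $i$-th vertex is $(0,\ldots,0,1,\ldots,1)$, with $i$
zeros. The opposite face has equation $t_i=t_{i+1}$, where $t_0:=0$ and
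$t_{q+1}:=1$. The union of these faces is $\partial\Delta^q$.

We write $(C_\bullet(A),\partial)$ for the complex of integral singular chains
of a space $A$, and $|\sigma|$ for the image of a singular simplex $\sigma$.
The \emph{simplices of} a chain are those having a nonzero coefficient in it.
For $B\subset A$,
\[
\Hs_n(A,B)=\{z\in C_n(A)\mid\partial z\in C_{n-1}(B)\}\big/
\big(\partial C_{n+1}(A)+C_n(B)\big).
\]
A map of pairs $f$ induces maps $f_\#$ on chains and $f_*$ on homology. If $f$
and $g$ are homotopic through maps of pairs, then $f_*=g_*$ (\cite{Ha},
Proposition 2.19). We denote by $\iota_n\in\Hs_n(\Delta^n,\partial\Delta^n)$
the class of the simplex $\mathrm{id}_{\Delta^n}$.

\subsection{Subdivision along a grid}\label{sect:sub}

The proof below is the usual cone construction of barycentric subdivision
(cf.\ \cite{Ha}, proof of Proposition 2.21), with the apex placed on a given
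hyperplane instead of at the barycenter.

\begin{lem}\label{lem:grid}
Let $n,m\geq1$. The class $\iota_n$ is represented by a chain each of whose
simplices lies in a cube $L_1\times\cdots\times L_n$, where every $L_i$ is one
of the intervals $[k/m,(k+1)/m]$, $k\in[\![0,m-1]\!]$.
\end{lem}

\begin{proof}
We work with affine chains, that is, combinations of the affine simplices
$[v_0,\ldots,v_q]:\Delta^q\to\Delta^n$ with arbitrary vertices
$v_0,\ldots,v_q\in\Delta^n$. The cone
$v\cdot[v_0,\ldots,v_q]:=[v,v_0,\ldots,v_q]$, extended linearly, satisfies
$c-\partial(v\cdot c)=v\cdot\partial c$ for $c$ of degree $\geq1$.

Fix an affine hyperplane $P\subset\mathbb R^n$. For each affine simplex
$\sigma$, choose a point $v_\sigma\in|\sigma|$, lying on $P$ if $|\sigma|$
meets $P$. Define linear operators $T$ and $S$ by $T:=0$ in degrees $\leq0$ and
\[
T\sigma:=v_\sigma\cdot(\sigma-T\partial\sigma)\quad(\deg\sigma\geq1),
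\qquad S:=\mathrm{id}-\partial T-T\partial.
\]
Then $S=\mathrm{id}$ in degree $0$, and in higher degrees the cone identity for
$c=\sigma-T\partial\sigma$ gives
\[
S\sigma=c-\partial(v_\sigma\cdot c)
=v_\sigma\cdot(\partial\sigma-\partial T\partial\sigma)
=v_\sigma\cdot S\partial\sigma.
\]
By induction on the degree:
\begin{itemize}
\item[(i)] the simplices of $T\sigma$ and $S\sigma$ lie in $|\sigma|$;
\item[(ii)] each simplex of $S\sigma$ lies in a closed half-space bounded by
$P$.
\end{itemize}
Indeed, (i) follows from the convexity of $|\sigma|$. If $|\sigma|$ misses $P$,
then (ii) follows from (i). Otherwise $v_\sigma\in P$, and coning from
$v_\sigma$ preserves both closed half-spaces.

If an affine chain $z$ represents $\iota_n$, then so does
$Sz=z-\partial Tz-T\partial z$, because $T\partial z\in C_n(\partial\Delta^n)$
by (i). Starting from $\mathrm{id}_{\Delta^n}$, apply in turn the operators $S$
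of all the hyperplanes $t_i=k/m$, with $1\leq i\leq n$ and $0<k<m$. By (ii) and
(i), each simplex of the resulting chain lies on one side of each of these
hyperplanes, hence in one of the cubes.
\end{proof}

\section{The identity in relative homology}\label{sect:main}

The theorem is stated in Section \ref{sect:statement}, and its two parts are
proved in Sections \ref{sect:a} and \ref{sect:b}. Throughout, $X$ is any
topological space, $a,b$ are points of $X$, possibly equal, and $n\geq1$.

\subsection{Definitions and main result}\label{sect:statement}

\begin{defn}
For a path $p:[0,1]\to X$ from $a$ to $b$, with class $[p]\in\pi_1(a,b)$,
define $p^{(n)}:\Delta^n\to X^n$ by
$p^{(n)}(t_1,\ldots,t_n):=(p(t_1),\ldots,p(t_n))$.
\end{defn}

For each $i\in[\![0,n]\!]$, this map sends the face $t_i=t_{i+1}$ into the
locus $x_i=x_{i+1}$. It is therefore a map of pairs
$(\Delta^n,\partial\Delta^n)\to(X^n,Y^{(n)}_{ab})$. Viewed as a singular
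simplex, it is a relative cycle, with class $[p^{(n)}]=(p^{(n)})_*\iota_n$.

\begin{thm}[\cite{EL}, Th\'eor\`eme 2.3]\label{thm:main}
(a) There is a unique map $F_n:\pi_1(a,b)\to\Hs_n(X^n,Y^{(n)}_{ab})$ such that
$F_n([p])=[p^{(n)}]$ for every path $p$ from $a$ to $b$.

(b) Let $\gamma\in\pi_1(a,b)$ and $\alpha_0,\ldots,\alpha_n\in\pi_1(a)$. For
$I=\{i_1<\cdots<i_r\}\subset[\![0,n]\!]$, put
$\alpha_I:=\alpha_{i_1}\cdots\alpha_{i_r}$, with $\alpha_\emptyset:=1$. Then
\begin{equation}\label{eq:identity}
\sum_{I\subset[\![0,n]\!]}(-1)^{|I|}F_n(\gamma\alpha_I)=0.
\end{equation}
Consequently, the linear extension of $F_n$ induces a homomorphism
\[
\overline F^{(n)}_{ab}:\mathbf F_n(X,a,b)\to\Hs_n(X^n,Y^{(n)}_{ab}).
\]
\end{thm}

\subsection{Proof of (a) of Theorem \ref{thm:main}}\label{sect:a}

Here we argue as in \cite{EL}. If $(p_s)_{s\in[0,1]}$ is a homotopy of paths
from $a$ to $b$, then $(p_s^{(n)})_{s\in[0,1]}$ is a homotopy of maps of pairs,
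so $(p_0^{(n)})_*\iota_n=(p_1^{(n)})_*\iota_n$. Thus $F_n$ exists. It is unique
because $p\mapsto[p]$ is surjective. \qed

\subsection{Proof of (b) of Theorem \ref{thm:main}}\label{sect:b}

Choose paths $\tilde\gamma,\tilde\alpha_0,\ldots,\tilde\alpha_n$ representing
$\gamma,\alpha_0,\ldots,\alpha_n$. Divide $[0,1]$ into $n+2$ closed intervals
of equal length, named from left to right $J_n,\ldots,J_0,J$. For
$I\subset[\![0,n]\!]$, let $p_I$ be the path which
\begin{itemize}
\item on $J_j$, runs through $\tilde\alpha_j$ if $j\in I$, and stays at $a$ if
$j\notin I$;
\item on $J$, runs through $\tilde\gamma$;
\end{itemize}
each interval being identified with $[0,1]$ by the increasing affine map. Then
$[p_I]=\gamma\alpha_I$, and
\begin{equation}\label{eq:agree}
p_I\text{ and }p_{I\cup\{j\}}\text{ agree outside the interior of }J_j.
\end{equation}

Let $z$ be a representative of $\iota_n$ given by Lemma \ref{lem:grid} for
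$m=n+2$. Let $\sigma$ be a simplex of $z$, and $L_1\times\cdots\times L_n$ a
cube of the grid containing it. One of the $n+1$ intervals $J_0,\ldots,J_n$,
say $J_j$, is not among the $n$ intervals $L_1,\ldots,L_n$, so its interior
meets none of them. By \eqref{eq:agree}, we have
$p_I^{(n)}\circ\sigma=p_{I\cup\{j\}}^{(n)}\circ\sigma$ for all $I$. Hence
\[
\sum_{I\subset[\![0,n]\!]}(-1)^{|I|}\,p_I^{(n)}\circ\sigma
=\sum_{I\not\ni j}(-1)^{|I|}
\big(p_I^{(n)}\circ\sigma-p_{I\cup\{j\}}^{(n)}\circ\sigma\big)=0
\]
in $C_n(X^n)$. As this holds for every simplex of $z$, we obtain
\[
\sum_I(-1)^{|I|}F_n(\gamma\alpha_I)
=\sum_I(-1)^{|I|}(p_I^{(n)})_*\iota_n
=\Big[\sum_I(-1)^{|I|}(p_I^{(n)})_\#z\Big]=0,
\]
where the first equality uses (a) and the second uses $[z]=\iota_n$. This
proves \eqref{eq:identity}.

The augmentation ideal is spanned over $\Z$ by the elements $1-\alpha$, with
$\alpha\in\pi_1(a)$. So $\Z\pi_1(a,b)\,(\Z\pi_1(a))_+^{n+1}$ is spanned by the
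elements
\[
\gamma(1-\alpha_0)\cdots(1-\alpha_n)=\sum_I(-1)^{|I|}\gamma\alpha_I,
\]
on which the linear extension of $F_n$ vanishes by \eqref{eq:identity}. \qed

\begin{rem}\label{rem:small}
One can skip Lemma \ref{lem:grid} by quoting the theorem on small chains: for
an open cover $(U_j)$ of a space $A$, the inclusion
$\sum_jC_\bullet(U_j)\subset C_\bullet(A)$ induces an isomorphism in homology
(\cite{Ha}, Proposition 2.21). Choose each $\tilde\alpha_j$ to be constant
outside $[1/3,2/3]$, and let $K_j$ be the closed middle third of $J_j$. The
$n+1$ sets $K_j$ are disjoint, so the open sets
\[
U_j:=\{t\in\Delta^n\mid t_1,\ldots,t_n\notin K_j\},\qquad j\in[\![0,n]\!],
\]
cover $\Delta^n$. By the quoted theorem for $\Delta^n$ and $\partial\Delta^n$,
and the five lemma, $\iota_n$ has a representative each of whose simplices lies
in some $U_j$. Since $p_I^{(n)}=p_{I\cup\{j\}}^{(n)}$ on $U_j$, the same
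cancellation applies.
\end{rem}

\begin{rem}\label{rem:product}
Let $a=b$, and let $D\supset Y^{(n)}_{aa}$ be the set of points of $X^n$ having
two equal coordinates or a coordinate equal to $a$. For loops $p,q$ at $a$,
cutting $\Delta^n$ along the hyperplanes $t_i=1/2$ writes the class in
$\Hs_n(X^n,D)$ of ``$p$ followed by $q$'' as
$\sum_{k=0}^n[p^{(k)}]\times[q^{(n-k)}]$ (\cite{LS}, \S2.3). This
multiplicativity yields the image of \eqref{eq:identity} in $\Hs_n(X^n,D)$.
Modulo $Y^{(n)}_{aa}$, the individual pieces need not be cycles: the wall
$t_i=1/2$ is sent to the locus $x_i=a$, which for $1<i<n$ is in general not
contained in $Y^{(n)}_{aa}$. The proof above is unaffected, because its
cancellation takes place among chains.
\end{rem}

\section{The natural transformations}\label{sect:nat}

Let $\mathbf{Top}_2$ be the category of triples $(X,a,b)$, a morphism
$f:(X,a,b)\to(X',a',b')$ being a continuous map with $f(a)=a'$ and $f(b)=b'$.
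Such a map respects the composition of paths, and $f^n$ sends $Y^{(n)}_{ab}$
into $Y^{(n)}_{a'b'}$. Hence $\mathbf F_n$ and
$\mathbf H_n:(X,a,b)\mapsto\Hs_n(X^n,Y^{(n)}_{ab})$ are functors from
$\mathbf{Top}_2$ to abelian groups.

\begin{cor}[\cite{EL}, \S4]
The homomorphisms $\overline F^{(n)}_{ab}$ form a natural transformation
$\mathbf F_n\to\mathbf H_n$.
\end{cor}

\begin{proof}
The classes of paths span $\mathbf F_n(X,a,b)$, and
$f^n\circ p^{(n)}=(f\circ p)^{(n)}$ for every path $p$.
\end{proof}

The corollary extends trivially to $n=0$, since all paths define the same
$0$-simplex of the point $X^0$.

\begin{rem}
The map $\overline F^{(n)}_{ab}$ is defined by the same formula as in
\cite{EL}. Its comparison with Beilinson's isomorphism (\cite{EL}, Proposition
3.1) is a separate result, which is neither used nor reproved here.
\end{rem}

\end{document}
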